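\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,thm-restate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{An elementary proof that smooth 4-manifolds come from loops in the pants complex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Overview}

A system of curves on a surface specifies a handlebody, a pair of such systems specifies a 3-manifold, and a suitable cyclic sequence of them specifies a 4-manifold. Kirby and Thompson \cite{KT} extracted such sequences from the trisections of Gay and Kirby \cite{GK}. Islambouli and Klug \cite{IK} then attached a closed, connected, smooth 4-manifold $\mathcal{X}^4_C(L)$ to each loop $L$ in the pants complex $\mathcal{P}(\Sigma)$, and showed that the construction reaches every orientable example. This note gives a simpler proof of their theorem.

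\begin{restatable*}{theorem}{existence}
\label{thm:existence}
Let $X$ be a closed, connected, orientable, smooth 4-manifold. If the closed orientable surface $\Sigma$ has sufficiently large genus, then some loop $L$ in $\mathcal{P}(\Sigma)$ has $\mathcal{X}^4_C(L)$ diffeomorphic to $X$.
\end{restatable*}

The proof in \cite{IK} projects the attaching link of a handle decomposition to a Heegaard surface, removes the crossings, corrects the framings, and tracks the handles along a walk in $\mathcal{P}(\Sigma)$. This leaves an uncontrolled Heegaard splitting of $\sharp^k(S^1\times S^2)$. The walk is closed up by appeal to the classification of these splittings, which combines theorems of Waldhausen \cite{Wa} and Haken \cite{Ha}. One may instead start from a trisection and turn its sectors into paths, as in \cite{Ga,KT,Is}, but the sectors must first be in standard form. That comes either from the same classification or from the Morse 2-function arguments of \cite{GK}.

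Our observation is that the classification is unnecessary, because we are free to raise the genus. The levels just below and just above the 2-handles agree away from the attaching link, so one stabilization acts on both. It is therefore enough to know that each of their splittings becomes standard \emph{eventually}. This follows from the Reidemeister--Singer theorem, which is only a preliminary step in Waldhausen's argument (see \cite{Sc}) and takes two paragraphs to prove. After stabilizing, $X$ falls into three pieces, each a boundary sum of copies of two genus one models, and we read the loop off from the summands. No link projection, framing correction or handle cancellation is involved.

The three pieces are those of Gay and Kirby \cite[Lemma 14]{GK}, set up much as in \cite{MSZ,IN}. The closest precedent for crossing them one torus at a time is Gay's treatment of loops of functions \cite{Ga}, along with the corresponding step in \cite{IK}. Sections \ref{sec:pants} and \ref{sec:stab} each contain one known lemma, proved here so that no work is hidden in a citation. The argument proper is in Section \ref{sec:wedges}. Apart from textbook facts about surfaces, handles and PL 3-manifolds, we quote only the theorem of Laudenbach and Po\'enaru \cite{LP}, and only to know that $\mathcal{X}^4_C(L)$ is well defined.

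\section{Handlebodies and the pants complex}
\label{sec:pants}

All manifolds below are compact and orientable. A \textbf{pants decomposition} of a surface is a family of disjoint simple closed curves, taken up to isotopy, that cuts it into three-holed spheres. For a closed connected surface $\Sigma$ of genus $g\geq 2$, these are the vertices of $\mathcal{P}(\Sigma)$. An edge exchanges one curve for another. It is an \textbf{S-edge} if the two curves meet once in a one-holed torus cut out by the remaining curves, and an \textbf{A-edge} if they meet twice in a four-holed sphere cut out by the remaining curves. There are no other edges, and the 2-cells will play no role.

We write $\mathcal{H}(P)$ for the handlebody with boundary $\Sigma$ in which the curves of $P$ bound disjoint disks. Handlebodies are identified when they are diffeomorphic rel $\Sigma$, and with this convention an A-edge does not change $\mathcal{H}(P)$. The converse is due to Luo \cite{Luo}. We deduce it by the usual disk surgery from the connectivity of the pants complex of a planar surface \cite{HT}. A similar reduction appears in \cite{Ga}, and our treatment of the planar case uses a standard device, for which see \cite{Pu}.

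\begin{lemma}
\label{lem:A}
If $\mathcal{H}(P)=\mathcal{H}(P')$, then a walk of A-edges joins $P$ to $P'$.
\end{lemma}

\begin{proof}
We first show that A-edges connect all pants decompositions of a planar surface. Regard the surface as a disk with a row of punctures. Each full bracketing of the row gives a pants decomposition by round circles. The moves $(xy)z\leftrightarrow x(yz)$ are A-edges, so these decompositions lie in a single component $C$. The half twist exchanging two adjacent punctures fixes any round decomposition in which they are bracketed together, and so it preserves $C$. These half twists generate the mapping class group \cite[Chapter 9]{FM}. Every pants decomposition is the image under a mapping class of a round one with the same dual rooted tree, and hence lies in $C$.

Now let $H=\mathcal{H}(P)$. By a \emph{system} we mean a finite set of disjoint properly embedded disks in $H$ whose boundaries cut $\Sigma$ into planar pieces. A pants decomposition \emph{refines} a system if it contains all of its essential boundary curves, up to isotopy. Every system has a refinement, and by the first paragraph any two of its refinements are joined by A-edges. So it suffices to join any two systems $\mathcal{D}$ and $\mathcal{E}$ by a chain of systems in which neighbors have a common refinement.

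Make $\mathcal{D}$ and $\mathcal{E}$ transverse, and remove circles of intersection by innermost disk exchanges, which do not move the boundaries. If the systems are now disjoint, refine their union. If not, let $\delta$ be an outermost disk cut from $\mathcal{E}$ by an arc of intersection, and let $D\in\mathcal{D}$ contain that arc. Surgering a parallel copy of $D$ along $\delta$ gives two disks $D_1,D_2$ disjoint from $\mathcal{D}$. One of the pieces cut out by the system $\mathcal{D}\cup\{D_1,D_2\}$ is a three-holed sphere bounded by $\partial D$, $\partial D_1$ and $\partial D_2$. Deleting $D$ glues this piece to a different planar piece along one circle, so what remains is again a system. It has a common refinement with $\mathcal{D}$ and meets $\mathcal{E}$ in fewer arcs. Induction finishes the proof.
\end{proof}

\section{Stabilizing Heegaard splittings}
\label{sec:stab}

Let $Y$ be a closed connected 3-manifold. As usual in this dimension, we pass freely between the smooth and PL categories. To \textbf{stabilize} a Heegaard splitting $Y=H\cup_\Sigma H'$, whose sides we regard as ordered, is to sum it with the genus one splitting of $S^3$ inside a small ball centered on $\Sigma$. Equivalently, we transfer to $H$ a neighborhood of a boundary-parallel arc in $H'$. The result is unique up to isotopy because $\Sigma$ is connected. Thus \textbf{stable equivalence}, meaning isotopy after some stabilizations of each splitting, is an equivalence relation.

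A connected graph $G\subset Y$ \textbf{carries} the splitting if its regular neighborhood $N(G)$ is isotopic to $H$. Adding an edge with a free end to $G$ does not change the splitting. Adding an edge \textbf{parallel} to $G$, that is, one which is a boundary-parallel arc in the complement of $N(G)$, stabilizes it. This has the following consequence.
\begin{itemize}
\item[$(*)$] If $G$ is enlarged to a connected graph by adding edges inside disjoint open 2-cells attached to $G$, then the splitting changes by stabilizations.
\end{itemize}
Indeed, add the edges one at a time, keeping the graph connected. What is left of the 2-cells is always a union of open disks, and each new edge either has a free end or is a chord of one of these disks.

The next lemma is the theorem of Reidemeister \cite{Re} and Singer \cite{Sin}. The idea of proving it by bisecting convex cells is taken from Siebenmann \cite{Sie}.

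\begin{lemma}
\label{lem:RS}
Any two Heegaard splittings of $Y$ are stably equivalent.
\end{lemma}

\begin{proof}
We first stabilize a given splitting $H\cup_\Sigma H'$ to one carried by the 1-skeleton of a triangulation. Choose $g$ meridian disks cutting $H$ into a ball, with boundaries $\alpha_1,\dots,\alpha_g$, and push the dual spine of $H$ out to a wedge of circles $G\subset\Sigma$. Then $G$ carries the splitting, meets each $\alpha_i$ once, and together with the $\alpha_i$ cuts $\Sigma$ into a disk. Choose such disks for $H'$ too, and add a parallel copy of every disk, so that $\Sigma$ and the disks divide $Y$ into embedded balls. Triangulate $\Sigma$ with $G$ and the boundaries of the disks as subcomplexes. Extend to a triangulation of $Y$ by coning off first the disks and then the balls. To build its 1-skeleton from $G$, begin with the $\alpha_i$, which are parallel to $G$ across their disks. Next add the other edges in $\Sigma$, and then the edges in the disks, using $(*)$ both times. Finally, in each ball the first radial edge has a free end, and the rest can be ordered so that each is parallel to the existing graph across a triangle.

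Any two PL triangulations of $Y$ have isomorphic linear subdivisions. So it remains to compare a triangulation $K$, realized in some $\mathbb{R}^N$, with a linear subdivision $K'$. Choose finitely many hyperplanes so that every simplex of $K$ or $K'$ is an intersection of closed half-spaces bounded by them. Cut $K$ along these hyperplanes, one at a time. At each stage we have a complex of convex cells, and the next cut enlarges its 1-skeleton by one chord in each 2-cell that it divides. By $(*)$, the splitting changes by stabilizations. The same is true when we cut $K'$. Both processes end with the same complex, whose cells are the faces of the hyperplane arrangement that lie in $|K|$.
\end{proof}

\section{Wedges and loops in the pants complex}
\label{sec:wedges}

A \textbf{wedge} from $H$ to $H'$ is a 4-manifold $Z$ together with a Heegaard splitting $\partial Z=H\cup_\Sigma H'$. We regard $\Sigma$ as a corner, and call its genus the genus of the wedge. A wedge from $H$ to $H'$ and a wedge from $H'$ to $H''$ are \textbf{concatenated} by gluing along $H'$. The \textbf{product wedge} on $H$ is $H\times[0,1]$ with the interval over each point of $\partial H$ collapsed. Concatenating with it only adds a collar.

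The \textbf{boundary sum} of two wedges is formed at a point of each corner, so that their first handlebodies are summed, as are their second handlebodies. The 3-ball along which we glue is a disk times $[0,1]$, collapsed in the same way. Hence sums formed at the same points can be concatenated summand by summand.

In this language, the construction of \cite{IK} runs as follows. Call $\natural^k(S^1\times D^3)$ a \textbf{1-handlebody}. An edge from $P$ to $P'$ is assigned a wedge from $\mathcal{H}(P)$ to $\mathcal{H}(P')$ which is a 1-handlebody, with $k=g$ for an A-edge and $k=g-1$ for an S-edge. This wedge is unique rel boundary, since every diffeomorphism of the boundary of a 1-handlebody extends over it \cite{LP}. In particular, an A-edge is assigned the product wedge. For a walk $W$, the wedge $\mathcal{X}^4(W)$ is the concatenation of the wedges of its edges, or the product wedge if $W$ is constant. For a loop $L$, identifying the first and last handlebodies of $\mathcal{X}^4(L)$ gives $\mathcal{X}^4_C(L)$.

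We need just two wedges of genus one. The first is the product wedge on a solid torus, which is a copy of $S^1\times D^3$. The second is the \textbf{handle wedge} $D^2\times D^2$, which goes from $S^1\times D^2$ to $D^2\times S^1$. A wedge is \textbf{standard} if it is diffeomorphic, as a wedge, to a boundary sum of copies of these two.

\begin{lemma}
\label{lem:walk}
Let $Z$ be a standard wedge of genus $g\geq 3$ from $\mathcal{H}(P)$ to $\mathcal{H}(P')$. Then there is a walk $W$ from $P$ to $P'$ with $\mathcal{X}^4(W)\cong Z$ rel boundary.
\end{lemma}

\begin{proof}
Write $Z=B_1\natural\cdots\natural B_g$, where $B_i$ goes from the solid torus $V_i$ to the solid torus $V_i'$, and is a handle wedge for $i\leq n$ and a product for $i>n$. This presents $\Sigma$ as a $g$-holed sphere with one-holed tori $T_1,\dots,T_g$ attached. The meridians $a_i,b_i\subset T_i$ of $V_i,V_i'$ meet once for $i\leq n$ and coincide for $i>n$. Fix a pants decomposition of the holed sphere, and complete it to a pants decomposition $P_j$ of $\Sigma$ by adding all the $\partial T_i$ and the curves $b_1,\dots,b_j,a_{j+1},\dots,a_g$. Then $P_0P_1\cdots P_n$ is a walk of S-edges, and
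\[
\mathcal{H}(P_j)=V_1'\natural\cdots\natural V_j'\,\natural\, V_{j+1}\natural\cdots\natural V_g .
\]
For $1\leq j\leq n$, take the boundary sum of $B_j$ with the product wedges on $V_1',\dots,V_{j-1}'$ and $V_{j+1},\dots,V_g$. This is a 1-handlebody going from $\mathcal{H}(P_{j-1})$ to $\mathcal{H}(P_j)$, so it is the wedge of the $j$th edge. When these wedges are concatenated, the $i$th summand is $B_i$ with collars added. Therefore $\mathcal{X}^4(P_0\cdots P_n)\cong Z$ rel boundary. By Lemma \ref{lem:A} we can join $P$ to $P_0$ and $P_n$ to $P'$ by A-edges, and these only add further collars.
\end{proof}

The following lemma takes the place of Waldhausen's theorem.

\begin{lemma}
\label{lem:eventually}
If a wedge $Z$ is a 1-handlebody, then it is standard after any sufficiently large number of stabilizations of the splitting of $\partial Z$.
\end{lemma}

\begin{proof}
Some splitting of $\partial Z$ makes $Z$ standard, because $\natural^k(S^1\times D^3)$ is the sum of $k$ genus one product wedges and a handle wedge. So do all stabilizations of that splitting, because summing with a handle wedge stabilizes the splitting without changing the 4-manifold. By Lemma \ref{lem:RS}, every sufficiently high stabilization of the given splitting is isotopic to one of these, and an isotopy of $\partial Z$ extends over $Z$.
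\end{proof}

It remains to cut $X$ into three wedges and make them standard at the same time.

\existence

\begin{proof}
Take a handle decomposition of $X$, ordered by index, with one 0-handle and one 4-handle. Let $Z_1$ be the union of the 0- and 1-handles, and $Z_3$ the union of the 3- and 4-handles. Both are 1-handlebodies. Let $V_1,\dots,V_n\subset\partial Z_1$ be disjoint tubular neighborhoods of the attaching circles of the 2-handles. Build $\partial Z_1$ from $V_1\cup\dots\cup V_n$ by adding 3-dimensional handles in order of index. Let $H_2$ consist of the $V_i$ and the handles of index 0 and 1, and let $H_1$ consist of the rest. Then $\partial Z_1=H_1\cup_\Sigma H_2$ is a Heegaard splitting, and $H_2$ is a boundary sum of $V_1,\dots,V_n$ and further solid tori.

Glue the product wedge on $H_2$ to $Z_1$ as a collar, and attach the 2-handles of $X$ to its free side. Let $Z_2$ be the union of this collar and the 2-handles. We can build $Z_2$ one summand of $H_2$ at a time. Over each $V_i$ we get a 2-handle with a collar on its attaching region, which is a handle wedge whatever the framing. Over each of the other summands we get a product. So $Z_2$ is a standard wedge from $H_2$ to the handlebody $H_3$ obtained from $H_2$ by surgery on the attaching link. As $\partial Z_3=H_3\cup_\Sigma H_1$, we have written $X$ as a cyclic concatenation
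\[
H_1\xrightarrow{\;Z_1\;}H_2\xrightarrow{\;Z_2\;}H_3\xrightarrow{\;Z_3\;}H_1 .
\]

Now repeat this construction after stabilizing $H_1\cup_\Sigma H_2$ a total of $m$ times, inside a small ball that misses the attaching regions. This adds $m$ solid torus summands to $H_2$, so $Z_2$ is still standard. The surgery does not touch the ball, so the splitting $H_3\cup_\Sigma H_1$ of $\partial Z_3$ is also stabilized $m$ times. By Lemma \ref{lem:eventually}, for all large $m$ the three wedges are standard and have genus at least 3.

Choose pants decompositions $Q_i$ with $\mathcal{H}(Q_i)=H_i$, reading indices mod 3. Lemma \ref{lem:walk} gives walks $W_i$ from $Q_i$ to $Q_{i+1}$ with $\mathcal{X}^4(W_i)\cong Z_i$. These diffeomorphisms are the identity on the boundaries, so they fit together to give $\mathcal{X}^4_C(W_1W_2W_3)\cong X$.
\end{proof}

\end{document}
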